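\documentclass[11pt, reqno]{amsart}
\title{Matchings of randomly perturbed lattices with asymptotically optimal tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
Displace the points of $\Z^d$ by independent copies of a random vector. For $d\ge3$ and an arbitrary displacement law, we construct a translation-invariant perfect matching between the lattice and the displaced points, under which the probability that the matching distance exceeds $r$ is $1+o(1)$ times the probability that the ball of radius $r$ is empty. No matching does better. For $d=2$ the same holds under a logarithmic moment condition, which is necessary up to an iterated logarithm. For $d=1$ it fails even for Gaussian displacements.
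\end{abstract}

\maketitle

\section{Introduction}

Move every point of $\Z^2$ by an independent standard Gaussian vector, and call the resulting set $\Pi$. We wish to give each lattice point $v$ its own point $M(v)\in\Pi$, in a translation-invariant manner, so that distant partners are as rare as possible. One obstacle is evident: if the disk $B_r$ of radius $r$ about the origin is empty, then $\|M(0)\|>r$. This obstacle has probability
\[
\P(\Pi\cap B_r=\emptyset)=\exp\big(-(\tfrac{\pi}{12}+o(1))\,r^4\big).
\]
Elboim, Spinka and Yakir~\cite{ESY} found an invariant bijection with $\P(\|M(0)\|>r)\le e^{-cr^4}$ for some $c>0$. Their bound leaves room for competition between lattice points to make distant partners far more likely than holes. Theorem~\ref{thm:main} below shows that competition has no effect on the asymptotics:

\begin{center}
There is an invariant bijection $M:\Z^2\to\Pi$ with
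$\P(\|M(0)\|>r)=(1+o(1))\,\P(\Pi\cap B_r=\emptyset)$.
\end{center}

\subsection{Random perturbations of the lattice}
Fix a norm $\|\cdot\|$ on $\R^d$. Write $B(x,r)$ for its closed balls, and $B_r=B(0,r)$. Given i.i.d.\ copies $(\xi_v)$ of a random vector $\xi\in\R^d$, the \textbf{perturbed lattice} is the multiset
\[
\Pi=\{v+\xi_v : v\in\Z^d\}.
\]
A \textbf{matching} is an injection $M:\Z^d\to\Pi$. It is \textbf{perfect} if it is a bijection. A random matching is \textbf{invariant} if shifts by $\Z^d$ preserve the law of $(\Pi,M)$. Put
\[
p(r)=\P(\|\xi\|\ge r),\qquad h(r)=\P(\Pi\cap B_r=\emptyset)=\prod_{v\in\Z^d}\P(v+\xi\notin B_r).
\]
Every matching has $\P(\|M(0)\|>r)\ge h(r)$. The product is easy to estimate in examples. For the Euclidean norm,
\begin{align*}
-\log h(r)&\sim \frac{\vol (B_1)}{(d+1)(d+2)}\,r^{d+2} &&\text{if $\xi$ is standard Gaussian},\\
-\log h(r)&\sim a\vol(B_1)\,r^d\log r &&\text{if $p(r)\asymp r^{-a}$ with $a>0$}.
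\end{align*}

\subsection{Main result}
The main theorem of~\cite{ESY} provides a perfect invariant matching whose tail is at most $h(r)^c$, for some $c>0$, under the two hypotheses
\[
\int_r^\infty p(t)\,dt\le Crp(r),\qquad\qquad \sup_{r\ge1}\frac{\log p(kr)}{\log p(r)}<\infty\quad\text{for each }k\ge1 .
\]
For $d\ge2$ we replace $h(r)^c$ by $(1+o(1))h(r)$ and drop both hypotheses. In the plane only, we assume instead that
\begin{equation}\label{eq:log}
\E\big[\log(3+\|\xi\|)\,\log\log(3+\|\xi\|)\big]<\infty. \tag{Log}
\end{equation}
This is much weaker than the first hypothesis above, which forces $\E\|\xi\|<\infty$.

\begin{thm}\label{thm:main}
Suppose that $d\ge3$ and $\xi$ is arbitrary, or that $d=2$ and $\xi$ satisfies \eqref{eq:log}. Then there is a perfect invariant matching $M:\Z^d\to\Pi$ such that, for all sufficiently large $r$,
\[
h(r)\le \P(\|M(0)\|>r)\le \big(1+e^{-r^{d-1}}\big)\,h(r).
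\]
\end{thm}

The law of $\xi$ may be asymmetric, atomic or supported on a line, and its tail may be arbitrarily irregular. In particular the theorem covers all polynomial perturbations in $d\ge2$, for which a bound of the form $h(r)^c$ was conjectured in \cite[Section~4.3]{ESY}. As in~\cite{ESY}, the matching is a weak limit, and we do not claim that it is a function of $\Pi$.

Our second result shows that some hypothesis is needed in the plane, and that the line has to be excluded.

\begin{thm}\label{thm:low}
Let $M:\Z^d\to\Pi$ be any perfect invariant matching.
\begin{enumerate}
\item If $d=2$ and $\E\log(3+\|\xi\|)=\infty$, then $\E\|M(0)\|^5=\infty$.
\item If $d=1$ and $\xi$ is standard Gaussian, then $\P(|M(0)|>r)\ge h(r)^{1/2+o(1)}$.
\end{enumerate}
\end{thm}

Since $h(r)\le e^{-cr^d}$ for every law and all large $r$, part (1) rules out even the bound $h(r)^c$.

To prove Theorem~\ref{thm:main} we work in a large box. We take the matching whose longest edge is shortest, then whose second longest edge is shortest, and so on. A single such matching serves all values of $r$, because each edge longer than $r$ is certified by a failure of Hall's condition at distance $r$. We localize this failure to a connected contour. For contours that are not too large, we compare its probability directly with $h(r)$ by applying sumset inequalities to the level sets of $v\mapsto\P(v+\xi\notin B_r)$. This comparison needs no asymptotic formula for $h$, and hence no regularity of $p$. Large contours are excluded by a multiscale flow estimate. For that step the minimization ignores edges shorter than a random tolerance, which absorbs the fluctuations coming from very large scales.

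\subsection{Related works}
The closest work is~\cite{ESY}, from which we take the problem and the final averaging and mass transport step. Spinka and Yakir~\cite{SY} have since studied perturbed vertex sets of non-amenable graphs. There they obtain factor matchings with tail exponentially small in the volume of a ball. Flimmel~\cite{F} bounds hole probabilities for dependent perturbations. For Poisson processes in $d\ge3$, tails of the form $e^{-cr^d}$ are achieved in~\cite{HPPS,MT,T}. None of these matching results identifies the constant in the exponent.

Several of our tools come from earlier work. Lexicographically minimal matchings are the $\infty$-minimal matchings of Holroyd, Janson and W\"astlund~\cite{HJW}. Checking Hall's condition along contours goes back to Leighton and Shor~\cite{LS}, and dyadic transport to Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}. Sodin and Tsirelson~\cite{ST} combined a slowly varying random radius with a Whitney-type decomposition in order to match random complex zeros. Our count of coarse-grained contours follows Fisher, Fr\"ohlich and Spencer~\cite{FFS}. Finally, Theorem~\ref{thm:low}(1) is an instance of the link between planar transport and the spectral measure near the origin, developed in~\cite{BDG,HL,LY}.

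\section{Invariant matching for the perturbed lattice}

This section is devoted to Theorem~\ref{thm:main}. Section~\ref{sec:det} extracts a contour from a long edge of a minimal matching. Section~\ref{sec:tol} defines the tolerance. Section~\ref{sec:prob} bounds the probabilities of contours, and Section~\ref{sec:proof} passes to the limit. If $\xi$ is bounded, then $M(v)=v+\xi_v$ proves the theorem. We therefore assume that $p(r)>0$ for all $r$.

Throughout, $d\ge2$ and $r$ is large. Constants $C,c>0$, and the meaning of ``large'', may depend on $d$, the norm and the law of $\xi$, but never on the size of the box. Elements of $\Z^d$ are called \textbf{sites}. For $E\subset\R^d$, we write $|E|$ for the number of sites in $E$ and $\Pi(E)$ for the number of points of $\Pi$ in $E$. We use the elementary bounds
\begin{equation}\label{eq:vol}
\big||E|-\vol(E)\big|\le Cr^{d-1},\qquad \vol\big(B_r\setminus B(z,r)\big)\ge c\min\{\|z\|,r\}\,r^{d-1},
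\end{equation}
the first for convex $E$ of diameter at most $4r$.

A \textbf{dyadic cube} of side $L\in\{1,2,4,\dots\}$ is a set $u+[-\frac12,L-\frac12)^d$ with $u\in L\Z^d$. The parent $\hat Q$ of such a cube $Q$ is the dyadic cube of side $2L$ containing it. Dyadic cubes of side $1$ are \textbf{cells}, and $[x]$ is the site in the cell of $x$. Functions on sites are extended to be constant on cells.

Let $\ell\asymp r$ be the largest side for which dyadic cubes have diameter at most $r/20$. A \textbf{contour} of size $m$ is a connected union $\Gamma$ of the closures of $m$ dyadic cubes of side $\ell$. Thus $|\Gamma|=m\ell^d$, and a given site lies in at most $e^{Cm}$ contours of size $m$.

\subsection{A deterministic obstruction}\label{sec:det}

For a finite or cofinite $A\subset\Z^d$, with $A^c=\Z^d\setminus A$, define the \textbf{deficiency}
\[
Y(A)=\begin{cases}|A|-\Pi(A+B_r)&\text{if $A$ is finite},\\ \Pi\big(\R^d\setminus(A+B_r)\big)-|A^c|&\text{if $A$ is cofinite}.\end{cases}
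\]
Let $\Delta(A)$ be the set of sites within distance $4r$ of both $A$ and $A^c$. A pair $(\Gamma,A)$, with $\Gamma$ a contour, is an \textbf{obstruction} at a site $o$ if
\begin{equation}\label{eq:obs}
o\in A\cap\Gamma,\qquad \Delta(A)\subset\Gamma,\qquad Y(A)\ge1,\qquad Y(A)+|(A+B_{r/2})\setminus A|\ge c_0|\Gamma|,
\end{equation}
where $c_0$ is the constant in the next proposition. These definitions apply to any locally finite configuration in place of $\Pi$.

Let $\Lambda=[-\frac12,n-\frac12)^d$, with $n$ a power of two. Consider a configuration of points $x_v\in\Lambda$, one for each site $v\in\Lambda$. For a function $g$ on the sites of $\Lambda$, put
\[
D(g)=\sum_{v}\big(g(x_v)-g(v)\big),\qquad D(E)=D(\1_E).
\]
Let $b:\Lambda\to[0,\infty)$ be $\frac12$-Lipschitz; we call it the \textbf{tolerance}. The cost of pairing $v$ with $x$ is
\[
\kappa(v,x)=\|v-x\|\,\1_{\{\|v-x\|>b(v)\}}.
\]
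A bijection $M$ from the sites of $\Lambda$ to the points is \textbf{$b$-minimal} if its list of costs, sorted in decreasing order, is lexicographically least. Pairs of neighboring sites of $\Lambda$ are called \textbf{bonds}. A bond is identified with its midpoint, and its \textbf{face} is the common face of its two cells.

\begin{prop}\label{prop:det}
There are $c_0,C_0>0$, depending only on $d$ and the norm, with the following property. Let $M$ be $b$-minimal, and let $o$ be a site with $\|M(o)-o\|>\max\{r,b(o)\}$. Then there are a contour $\Gamma\ni o$ and a $\{0,1\}$-valued function $f$ on the sites of $\Lambda$ such that:
\begin{enumerate}[\rm(a)]
\item $|D(f)|\ge c_0|\Gamma|$. Every bond $e$ across which $f$ jumps lies in $\Gamma$ and joins two different dyadic cubes of some side $s_e\ge\ell$. These sides satisfy $b(e)<C_0s_e$ and $\sum_e s_e\le 2d|\Gamma|$.
\item If $\dist(\Gamma,\R^d\setminus\Lambda)\ge10r$, then $(\Gamma,A)$ is an obstruction at $o$ for some $A$.
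\end{enumerate}
\end{prop}

\begin{proof}
Topological notions are relative to $\Lambda$.

\emph{Step 1: two separated sets.} Put $\lambda_v=\kappa(v,M(v))$. Draw an arrow $v\to w$ if
\[
\kappa(v,M(w))\le r\qquad\text{or}\qquad \kappa(v,M(w))<\max\{\lambda_v,\lambda_w\}.
\]
No directed cycle passes through $o$. Otherwise, give each site of a simple such cycle the partner of its successor. As $\lambda_o>r$, every new cost is below the largest old cost on the cycle, contrary to minimality.

Let $A_0$ consist of $o$ and the sites reachable from it. Let $A_1$ consist of $o$ and the sites of $\Lambda\setminus A_0$. There is no arrow from $A_0$ to $A_1$, so for $v\in A_0$ and $w\in A_1$,
\begin{equation}\label{eq:sep}
\|v-M(w)\|>\max\{r,b(v)\},\qquad \|v-M(w)\|\ge\max\{\lambda_v,\lambda_w\}.
\end{equation}
Define $\alpha=\dist(\cdot,A_0)$, $\beta=\dist(\cdot,M(A_1))$ and $\omega=\alpha+\beta$. By \eqref{eq:sep} we have $\omega>r$ and $\omega>b-\alpha/2$, so that $b<\frac32\omega$. We claim that, for $z$ on the segment $[v,M(v)]$,
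\begin{equation}\label{eq:ends}
\|z-M(v)\|\le\beta(z)\quad\text{if }v\in A_0,\qquad\qquad \|z-v\|\le3\alpha(z)\quad\text{if }v\in A_1.
\end{equation}
If $v\in A_0$, then $\|v-M(v)\|\le\max\{\lambda_v,b(v)\}\le\beta(v)\le\beta(z)+\|v-z\|$, which gives the first bound. If $v\in A_1$, let $a\in A_0$ be nearest to $z$. Then
\[
\|v-M(v)\|\le\max\{\lambda_v,b(v)\}\le\|a-M(v)\|+\tfrac12\|a-v\|\le\tfrac32\alpha(z)+\|z-M(v)\|+\tfrac12\|z-v\|,
\]
which gives the second.

\emph{Step 2: a surface between them.} The maximal dyadic cubes $P\subset\Lambda$ with $20\diam P\le\inf_P\omega$ partition $\Lambda$. They have side at least $\ell$, and $\Lambda$ is not one of them. Since $\omega$ is $2$-Lipschitz, maximality gives
\begin{equation}\label{eq:whitney}
20\diam P\le\omega\le44\diam P\qquad\text{on the closure of }P.
\end{equation}
Let $S$ be the union of those $P$ that meet $\{\alpha\le\beta\}$, and let $Z$ be the boundary of $S$. On the closure of $S$ we have $\alpha-\beta\le\omega/10$. Consequently
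\begin{equation}\label{eq:Z}
A_0\subset S,\qquad M(A_1)\cap S=\emptyset,\qquad \alpha\ge\beta\ge0.45\,\omega\ \text{ on }Z.
\end{equation}
Let $I$ be the union of the closed dyadic cubes of side $\ell$ in $\Lambda$ that meet $\bigcup_{z\in Z}B(z,10\omega(z))$. By \eqref{eq:ends}, all points of $Z$ on a segment $[v,M(v)]$ lie in one component of $I$. This component contains $M(v)$ if $v\in A_0$, and contains $v$ if $v\in A_1$. The segment $[o,M(o)]$ meets $Z$, so $o\in I$. Let $\Gamma$ be the component of $I$ containing $o$.

\emph{Step 3: discarding the other components.} Keep the increments of $\1_S$ across the bonds whose faces lie in $Z\cap\Gamma$, and replace all other increments by zero. The four faces associated with a unit lattice square have a common point, so those that lie in $Z$ belong to one component of $I$. Hence the new increments sum to zero around every such square. They are therefore the increments of a function $f$, which we normalize by $f(o)=1$.

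The function $f$ is locally constant off $Z\cap\Gamma$, and $f-\1_S$ is locally constant off $Z\setminus\Gamma$. So $f=\1_S$ on $\Gamma$. As $Z\cap\Gamma$ lies in the interior of $\Gamma$, following a segment from any point until it first hits $\Gamma$ shows that $f$ takes values in $\{0,1\}$. By Step 2,
\begin{equation}\label{eq:jump}
f(v)-f(M(v))=\begin{cases}\1_S(v)-\1_S(M(v))&\text{if $[v,M(v)]$ meets }Z\cap\Gamma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:Z} this is nonnegative for every $v$. Moreover, again by Step 2,
\begin{equation}\label{eq:one}
f(v)=1\text{ and }f(M(v))=0\quad\text{if }v\in A_1\cap S\cap\Gamma,\text{ or if $v\in A_0$ and }M(v)\in\Gamma\setminus S.
\end{equation}

\emph{Step 4: proof of (a).} Let $V$ be the set of sites $w\in (S\cap\Gamma)\setminus A_0$ with $\beta(w)>r$ or $\alpha(w)\le r/2$. We claim that $B(z,\omega(z))$ contains at least $c\,\omega(z)^d$ sites of $V$, for each $z\in Z\cap\Gamma$.

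If $\omega(z)\ge3r$, take a cube $P\subset S$ of the partition whose closure contains $z$. By \eqref{eq:whitney} and \eqref{eq:Z}, both $\alpha$ and $\beta$ are at least $0.4\,\omega(z)>r$ on $P$, so all sites of $P$ are in $V$. If $\omega(z)<3r$, note that $\alpha(z)>r/2$. On a shortest segment from $z$ to $A_0$, take the point $y$ with $\alpha(y)=r/4$. All sites of $B(y,r/8)\cap\Lambda$ have $0<\alpha\le3r/8<\beta$, so they are in $V$. This proves the claim.

The balls $B(z,11\omega(z))$, $z\in Z\cap\Gamma$, cover $\Gamma$. By the Vitali covering lemma, some disjoint subfamily has total volume at least $c|\Gamma|$. Therefore
\begin{equation}\label{eq:V}
|V|\ge c_0|\Gamma|
\end{equation}
for a suitable $c_0$. Summing \eqref{eq:jump} over $v$ and using \eqref{eq:one}, we get $-D(f)\ge|V|\ge c_0|\Gamma|$.

A bond $e$ across which $f$ jumps lies in $Z\cap\Gamma$ and leaves a cube $P\subset S\cap\Gamma$ of the partition. Let $s_e$ be the side of $P$. Then $b(e)<\frac32\omega(e)\le C_0s_e$. At most $2ds_e^{d-1}$ bonds leave $P$, so $\sum_es_e\le2d|\Gamma|$.

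\emph{Step 5: proof of (b).} Define
\[
A=\{v:f(v)=1\}\setminus\{v\in\Gamma:\beta(v)\le r\},\qquad V'=\{o\}\cup\{w\in V:\beta(w)>r\}.
\]
Then $V'\subset A\cap A_1\cap\Gamma$. We show that if $v\in A$ and $\|v-M(w)\|\le r$, then $w\in A\setminus V'$. Note that if $f(M(w))=0$, then $[v,M(w)]$ meets $Z\cap\Gamma$, and so both of its endpoints lie in $\Gamma$.

Suppose first that $w\notin A_1$. If $f(M(w))=1$, then $f(w)=1$ because \eqref{eq:jump} is nonnegative. Otherwise $M(w)\in\Gamma\setminus S$, and $f(w)=1$ by \eqref{eq:one}. Since $\beta(w)>r$, we get $w\in A\setminus V'$. Suppose next that $w\in A_1$. Then $\beta(v)\le r$, so $v\notin\Gamma$. Hence $f(M(w))=1$, and so $f(w)=1$. Now \eqref{eq:one} forces $w\notin\Gamma$, and again $w\in A\setminus V'$. Thus $A+B_r$ contains at most $|A|-|V'|$ points of the configuration.

Each site removed from $\{f=1\}$ in the definition of $A$ lies in $S\cap\Gamma$ and within $r$ of $M(A_1)$, hence within $r$ of $Z\cap\Gamma$. So every bond across which $\1_A$ jumps is within $r+C$ of $Z\cap\Gamma$. As $d\ge2$, the function $\1_A$ is constant near the faces of $\Lambda$, and we extend it by that constant to $\Z^d$. The extended set $A$ is finite or cofinite, and $\Delta(A)\subset\Gamma$. Since $\Lambda$ holds as many points as sites, $Y(A)\ge|V'|\ge1$ in both cases.

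Finally, a site $w\in V\setminus V'$ is one of the removed sites. It is within $r/2$ of some $a\in A_0$. This $a$ is within $2r$ of $Z\cap\Gamma$, so $a\in A_0\cap\Gamma\subset A$. Hence $V\setminus V'\subset(A+B_{r/2})\setminus A$, and \eqref{eq:V} gives the last inequality in \eqref{eq:obs}.
\end{proof}

\subsection{Constructing the tolerance}\label{sec:tol}

Orient the bonds, and write $\nabla g(e)$ for the increment of $g$ along $e$. Let $g_Q$ be the average of $g$ over $Q$. For a dyadic cube $Q\subsetneq\Lambda$ of side $L$, the difference $g_Q-g_{\hat Q}$ is the average of $g(v)-g(v+u)$ over the sites $v\in Q$ and the $2^d$ translations $u$ taking $Q$ to a child of $\hat Q$. Join $v$ to $v+u$ by changing the coordinates in order. For fixed $u$, each bond is used by at most $L$ of these paths. This defines a function $\psi_Q$, supported on bonds with both ends in $\hat Q$, such that
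\[
g_Q-g_{\hat Q}=\sum_e\psi_Q(e)\nabla g(e),\qquad |\psi_Q|\le L^{1-d}.
\]
Since $g=g_\Lambda+\sum_Q(g_Q-g_{\hat Q})\1_Q$ and $D(\Lambda)=0$, we obtain
\begin{equation}\label{eq:flow}
D(g)=\sum_e\nabla g(e)\sum_QD(Q)\psi_Q(e).
\end{equation}
For $s\in\{1,2,4,\dots\}$ put
\[
\delta_s=p(3C_0s),\qquad \Psi_s(e)=\sum_{Q\text{ of side}>s/\delta_s}D(Q)\psi_Q(e).
\]
With $\eps\in(0,1)$ the constant fixed in the next lemma, our tolerance is
\begin{equation}\label{eq:b}
b(x)=\max\Big(\{0\}\cup\big\{C_0s-\tfrac12\|x-e\| \,:\, |\Psi_s(e)|>\eps s\big\}\Big).
\end{equation}
The maximum is over finitely many pairs $(s,e)$, so $b$ is finite and $\frac12$-Lipschitz. With this choice, a contour forces a large discrepancy at an intermediate scale. Set
\[
u_{s,L}=\eps sL^{d-1}(s/L)^{1/4}.
\]

\begin{lemma}\label{lem:scale}
For a suitable constant $\eps$, the following holds. Suppose that $(\Gamma,f)$ satisfies Proposition~\ref{prop:det}(a), and that $\Gamma$ has size $m$. Then there are powers of two $s$ and $L=2^k\ell$ with $\ell\le s\le L\le s/\delta_s$, and a set $E\subset\Lambda$, such that
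\begin{equation}\label{eq:E}
|D(E)|\ge\tfrac12\,y\,u_{s,L},\qquad\text{where } y=\lceil m2^{-(d+1)k}\rceil.
\end{equation}
The set $E$ is a union of at most $y$ dyadic cubes of side $L$, the parent of each of which contains one of the $m$ cubes of $\Gamma$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:flow} to $f$, and let $e$ be a bond across which $f$ jumps. Cubes of side less than $s_e$ have $\psi_Q(e)=0$. Since $b(e)<C_0s_e$, we also have $|\Psi_{s_e}(e)|\le\eps s_e$. For $Q$ of side $L$ put $N_s(Q)=\lfloor|D(Q)|/u_{s,L}\rfloor$, so that
\[
|D(Q)\psi_Q(e)|\le\eps s(s/L)^{1/4}\big(1+N_s(Q)\big).
\]
For given $e$, at most $2^d$ cubes of each side contribute. For given $Q$ and $s\le L$, at most $CL^d/s$ bonds in $\hat Q$ have $s_e=s$. Using $\sum_e s_e\le2d|\Gamma|$, we find
\[
c_0m\ell^d\le|D(f)|\le C_1\eps\Big(m\ell^d+\sum_{\ell\le s\le L\le s/\delta_s}L^d\sum_QN_s(Q)\Big).
\]
Here $C_1$ depends only on $d$, and $Q$ runs over the cubes of side $L$ whose parent contains a cube of $\Gamma$. Take $\eps\le c_0/(6C_1)$. The double sum is then at least $5m\ell^d$.

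For $L=2^k\ell$ there are at most $k+1$ values of $s$, and $\sum_{k\ge0}(k+1)2^{-k}=4$. So $\sum_QN_s(Q)>m2^{-(d+1)k}$ for some $s$ and $k$. The $N_s(Q)$ are integers, so some family of at most $y$ cubes has $\sum|D(Q)|\ge yu_{s,L}$. Split this family according to the sign of $D(Q)$, and let $E$ be the union of the part with the larger total.
\end{proof}

\subsection{Probabilistic estimates}\label{sec:prob}

We first express the hole probability through level sets. Put
\[
q(v)=\P(v+\xi\notin B_r),\qquad K_t=\{v\in\Z^d:q(v)<e^{-t}\}\quad(t>0),
\]
so that
\begin{equation}\label{eq:h}
-\log h(r)=\int_0^\infty|K_t|\,dt.
\end{equation}
Define also
\[
W=\sup_v\log\frac1{q(v)},\qquad T=\frac12\log\frac1{p(r/2)},\qquad \nu=\min_{x\in\R^d}|B(x,r)|.
\]
Then $K_t\ne\emptyset$ exactly when $t<W$. Also $T\to\infty$ as $r\to\infty$, and $\nu=\vol(B_r)+O(r^{d-1})$.

\begin{lemma}[hole probability]\label{lem:hole}
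There is a constant $t_0\ge1$ such that, for large $r$:
\begin{enumerate}[\rm(i)]
\item $2T\le W\le\log(1/p(3r))$, and $K_t\supset B_{r/2}\cap\Z^d$ for $t\le T$;
\item $K_t\subset B_{r+C}$ and $|K_t|\le\nu$ for $t\ge t_0$, and $\int_0^{t_0}|K_t|\,dt\le Cr^d$;
\item $e^{-CWr^d}\le h(r)\le e^{-cTr^d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s_0$ with $p(s_0)\le\frac12$. Then $q\ge\frac12$ outside $B_{r+s_0}$, while $q\ge p(3r)$ on $B_{r+s_0}$ and $q\le p(r/2)$ on $B_{r/2}$. This gives (i) and the inclusion in (ii).

As $\xi$ is unbounded, we may fix $z_1,z_2$ in its support with $\|z_1-z_2\|$ as large a constant as we wish. Choose $t_0\ge1$ with $\P(\|\xi-z_i\|\le1)\ge e^{-t_0}$ for $i=1,2$. Every $v\in K_{t_0}$ then has $\|v+z_i\|\le r+1$ for both $i$. By \eqref{eq:vol},
\[
|K_{t_0}|\le\nu+(C-c\|z_1-z_2\|)\,r^{d-1}\le\nu.
\]
Next, $\int_0^{t_0}|K_t|\,dt=\sum_v\min\{t_0,-\log q(v)\}\le2t_0\sum_v(1-q(v))=2t_0\,\E\Pi(B_r)\le Cr^d$. Finally, (iii) follows from (i), (ii) and \eqref{eq:h}.
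\end{proof}

We call a contour \textbf{small} if its size is at most
\[
m_0=e^{W/(2d)},
\]
and \textbf{large} otherwise.

In the next two lemmas, $x_v\in\Lambda$ is the reduction of $v+\xi_v$ modulo $n\Z^d$. Extend functions on $\Lambda$ periodically. Translations permute the cells of the torus, so $\E D(g)=0$. Since $D(g)$ is a sum of independent terms, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\P(|D(g)|\ge\lambda)\le2\exp\Big(-\frac{c\lambda^2}{\sigma^2(g)+\lambda\|g\|_\infty}\Big),\qquad \sigma^2(g)=\E\,\|g(\cdot+[\xi])-g\|_2^2,
\end{equation}
where the norms of $g$ are taken over the sites of $\Lambda$. The next lemma is the only place where \eqref{eq:log} is used.

\begin{lemma}\label{lem:b}
For large $r$, every $n$ and every site $o\in\Lambda$, we have $\P(b(o)>r)\le h(r)^2$.
\end{lemma}

\begin{proof}
We show that for each fixed $K$ and all large $s$, uniformly in $n$ and $e$,
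\begin{equation}\label{eq:Psi}
\P(|\Psi_s(e)|>\eps s)\le\delta_s^{Ks^d}.
\end{equation}
This suffices. Indeed, $b(o)>r$ requires such an event for some $s>r/C_0$ and one of at most $Cs^d$ bonds. For these $s$ we have $\delta_s\le p(3r)$, while $h(r)\ge p(3r)^{Cr^d}$ by Lemma~\ref{lem:hole}.

Write $\delta=\delta_s$. Then $\Psi_s(e)=D(g)$ with $g=\sum_{L>s/\delta}g^{L}$, where $g^{L}$ is the sum of $\psi_Q(e)\1_Q$ over cubes of side $L$. Each $g^L$ involves at most $2^d$ cubes, and $|g^L|\le L^{1-d}$. Hence $\|g\|_\infty\le C(s/\delta)^{1-d}$.

If $d\ge3$, then $\sigma^2(g)\le4\|g\|_2^2\le C(s/\delta)^{2-d}$. So \eqref{eq:bern} gives the bound $2e^{-cs^d/\delta}$, which implies \eqref{eq:Psi}.

Let $d=2$ and $u\in\Z^2$. For $L\ge\|u\|$ we have $\|g^L(\cdot+u)-g^L\|_2\le C\sqrt{\|u\|/L}$. For $L\le L'$ we have $|\langle g^L,g^{L'}\rangle|\le CL/L'$, so that $\|\sum_{L<\|u\|}g^L\|_2^2\le C\log(2+\|u\|)$. Thus $\|g(\cdot+u)-g\|_2^2$ is always at most $C\log(2+\|u\|)$, and is at most $C\|u\|\delta/s$ when $\|u\|\le s/\delta$. The event $G=\{\|\xi\|\ge3C_0s\}$ has probability $\delta$. Splitting it according to whether $\log\|\xi\|\le\delta^{-1/2}$, we get
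\[
\sigma^2(g)\le C\delta+C\,\E\big[\1_G\log\|\xi\|\big]\le C\sqrt\delta+\frac{C\,\E\big[\1_G\log\|\xi\|\log\log\|\xi\|\big]}{\log(1/\delta)} .
\]
By \eqref{eq:log}, this is $o(1/\log(1/\delta))$ as $s\to\infty$. Since $s\|g\|_\infty\le C\delta$, \eqref{eq:bern} again yields \eqref{eq:Psi}.
\end{proof}

\begin{lemma}\label{lem:large}
For large $r$, every $n$ and every site $o\in\Lambda$, the probability that some pair $(\Gamma,f)$, with $\Gamma\ni o$ a large contour, satisfies Proposition~\ref{prop:det}(a) is at most $h(r)^2$.
\end{lemma}

\begin{proof}
Fix $m,s,k$ as in Lemma~\ref{lem:scale}. We count the sets $E$ that can arise from any contour of size $m$ containing $o$. The cubes of such a contour are visited by a walk of at most $2m$ steps between touching cubes, started at the cube of $o$. The set $E$ is determined by $y$ cubes on this walk, with repetitions allowed, and by one of $2^d$ choices for each of them. List these cubes in the order of their visits. In units of $\ell$, their successive displacements form a vector in $\Z^{dy}$ whose coordinates have absolute values summing to at most $2dm$. So the number of sets $E$ is at most
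\[
4^{dy}\binom{2dm+dy}{dy}\le\big(C(1+m/y)\big)^{dy}\le e^{C(k+1)y}.
\]
Since $\delta_s\le s/L$, each of them satisfies
\[
\sigma^2(\1_E)\le CyL^d\,\E\min\{1,\|[\xi]\|/L\}\le CyL^d(\delta_s+s/L)\le CysL^{d-1}.
\]
By \eqref{eq:bern}, the event \eqref{eq:E} has probability at most $2\exp(-cys^{3/2}L^{d-3/2})\le2\exp(-cy\ell^d2^{k/2})$. For large $r$, the number of sets $E$ is absorbed by decreasing $c$. Also $y2^{k/2}\ge\max\{2^{k/2},m^{1/(2d+2)}\}$. Hence the probability in question is at most
\[
\sum_{m>m_0}\sum_{k\ge0}(k+1)\exp\Big(-cr^d\big(2^{k/2}+m^{1/(2d+2)}\big)\Big)\le\exp\big(-c'r^dm_0^{1/(2d+2)}\big).
\]
As $m_0$ is exponential in $W$ and $W\to\infty$, this is at most $h(r)^2$ by Lemma~\ref{lem:hole}(iii).
\end{proof}

For small contours we can afford no loss in the exponent. We use the following sumset estimate.

\begin{claim}\label{cl:sum}
Let $A,K\subset\Z^d$ be finite and nonempty. Then $|A+K|\ge|A|+|K|-1$. If $K\supset B_{r/2}\cap\Z^d$ and $A$ has diameter $k$ in the maximum norm, then
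\[
|A+K|\ge|A|+|K|-1+c\min\{k,r\}\,r^{d-1}.
\]
\end{claim}

\begin{proof}
The first bound is classical: in the lexicographic order, $\min A+K$ and $A+\max K$ share exactly one element. For the second, we may assume that the first coordinate on $A$ has minimum $0$ and maximum $k$. Let a superscript $j$ denote the slice on which this coordinate equals $j$.

The slice $(A+K)^j$ has at least $|K^j|$ elements if $j<0$, and at least $|K^{j-k}|$ if $j>k$. It has at least $|A^0|+|K^0|-1$ elements if $j=0$, and at least $|A^j|$ if $1\le j\le k$. When $1\le j\le\min\{k,cr\}$ it has at least $|A^j|+cr^{d-1}$ elements: use $A^j+K^0$ if $A^j\ne\emptyset$, and $A^0+K^j$ otherwise. Now sum over $j$.
\end{proof}

The next lemma concerns the infinite process $\Pi$.

\begin{lemma}\label{lem:small}
For large $r$ and every site $o$, the probability that $\Pi$ has an obstruction at $o$ with a small contour is at most $(1+e^{-2r^{d-1}})\,h(r)$.
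\end{lemma}

\begin{proof}
We start with a bound for one nonempty set $A$, finite or cofinite. Put
\[
X=\R^d\setminus(A+B_r),\qquad q_A(v)=\P(v+\xi\in X),\qquad H_t=\{v:q_A(v)<e^{-t}\},\qquad\Delta=\Delta(A).
\]
We may assume that $X\neq\emptyset$, since otherwise $Y(A)\le0$. As $q_A(v)\le q(v-a)$ for $a\in A$, we have $H_t\supset A+K_t$. In both the finite and the cofinite case,
\[
Y(A)=\sum_{v\in A}\1_{\{v+\xi_v\in X\}}-\sum_{v\in A^c}\1_{\{v+\xi_v\notin X\}}.
\]
For $\tau\ge t_0$, the expectation $\E e^{\tau Y(A)}$ is a product over sites. A site $v\in\Delta$ contributes
\[
e^{\tau\1_A(v)}\big(q_A(v)+e^{-\tau}(1-q_A(v))\big)\le2\exp\Big(\int_0^\tau\big(\1_A(v)-\1_{H_t}(v)\big)dt\Big).
\]
A site of $A^c\setminus\Delta$ contributes at most $1$. A site of $A\setminus\Delta$ must move at least $3r$ to reach $X$. Together, these last sites therefore contribute at most $\exp(e^\tau p(3r)N_A)$, where
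\[
N_A=\sup_{z\in\R^d}|A\cap(X-z)|\le\min\{|A|,|A^c|\}.
\]
For $y\ge1$ set $\theta(t)=y+|H_t\cap\Delta|-|A\cap\Delta|$, which is at least $-|\Delta|$. Markov's inequality, \eqref{eq:h} and Lemma~\ref{lem:hole}(ii) give
\begin{equation}\label{eq:master}
\log\frac{\P(Y(A)\ge y)}{h(r)}\le C|\Delta|+Cr^d\big(1+(W-\tau)^+\big)+e^\tau p(3r)N_A-\int_{t_0}^\tau\big(\theta(t)-|K_t|\big)dt .
\end{equation}
The main point is that the integrand is nonnegative below $W$:
\begin{equation}\label{eq:pos}
\theta(t)\ge y+|(A+K_t)\setminus A|-|A\setminus(A+K_t)|\ge|K_t|\qquad\text{for }t_0\le t<W.
\end{equation}
The first inequality holds because $\emptyset\ne K_t\subset B_{2r}$, so that $A+K_t$ and $A$ agree off $\Delta$. For finite $A$, the second follows from Claim~\ref{cl:sum}. For cofinite $A$, put $U=A^c$ and $U_t=(A+K_t)^c$. The middle expression is $y+|U|-|U_t|$, and $U_t-K_t\subset U$. So the claim applies if $U_t\ne\emptyset$. If $U_t=\emptyset$, we use that $U$ contains all sites of $B(x,r)$ for $x\in X$, whence $|U|\ge\nu\ge|K_t|$.

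We now take a union bound. If $(\Gamma,A)$ is an obstruction at $o$ and $\Gamma$ has size $m$, then $A$ is determined by $\Gamma$ and $A\cap\Gamma$. Moreover, the finite one of $A$ and $A^c$ lies in $B(o,Cmr)$. Fix a constant $m_1$ such that $c_0m_1\ell^d\ge2\nu$ for all large $r$.

\smallskip
\emph{Case 1: $m_1\le m\le m_0$.} There are at most $e^{Cmr^d}$ pairs $(\Gamma,A)$. For each, apply \eqref{eq:master} with
\[
y=\max\big\{1,\ c_0|\Gamma|-|(A+B_{r/2})\setminus A|\big\},\qquad\tau=W-d\log m\ge W/2\ge T.
\]
Since $N_A\le C(mr)^d$ and $p(3r)\le e^{-W}$, the terms before the integral sum to at most $Cmr^d$. For $t_0\le t\le T$, Lemma~\ref{lem:hole} and \eqref{eq:pos} give $\theta(t)\ge c_0|\Gamma|\ge2|K_t|$. So this case contributes at most
\[
h(r)\sum_{m\ge1}e^{(C-cT)mr^d}\le e^{-r^d}h(r).
\]

\emph{Case 2: $m<m_1$ and $A$ is finite.} The set $A=\{o\}$ has $\P(Y(A)\ge1)=h(r)$, which is the main term. Any other $A$ has diameter $k\in[1,Cr]$ in the maximum norm. For given $k$ there are at most $e^{Ck^d}\le e^{Ckr^{d-1}}$ such sets.

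Here we need a finer version of \eqref{eq:master}. Let $\bar q(v)=\min_{a\in A}q(v-a)$. Then $\bar q\ge\max\{q_A,e^{-W}\}$ and $\{\bar q<e^{-t}\}=A+K_t$. Also $\sum_v(1-\bar q(v))\le\E\Pi(A+B_r)\le Cr^d$. Thus, for $0<\zeta\le1$,
\begin{align*}
\P\big(\Pi(A+B_r)\le|A|-1\big)&\le\zeta^{1-|A|}\prod_v\big(\bar q(v)+\zeta(1-\bar q(v))\big)\\
&\le\zeta^{1-|A|}\exp\Big(C\zeta e^Wr^d-\int_0^W|A+K_t|\,dt\Big).
\end{align*}
Take $\zeta=e^{-W}\min\{1,k/r\}$, and note that $|A|\log^+(r/k)\le Ck^{d-1}r\le Ckr^{d-1}$. By \eqref{eq:h} and Claim~\ref{cl:sum},
\[
\log\frac{\P(Y(A)\ge1)}{h(r)}\le Ckr^{d-1}-\int_0^W\big(|A+K_t|-|A|-|K_t|+1\big)dt\le(C-cT)\,kr^{d-1}.
\]
Summing over $A$ and $k$, the sets other than $\{o\}$ contribute at most $e^{-3r^{d-1}}h(r)$.

\smallskip
\emph{Case 3: $m<m_1$ and $A$ is cofinite.} Now $Y(A)\ge1$ says that the bounded set $X$ is overcrowded. There are at most $e^{Cr^d}$ such sets $A$, and $|\Delta|,N_A\le Cr^d$. We show that for each fixed $K$ and large $r$, each of them satisfies
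\begin{equation}\label{eq:over}
\P(Y(A)\ge1)\le e^{-Kr^d}h(r).
\end{equation}
This case then contributes at most $e^{-r^d}h(r)$, which completes the proof. We take $y=1$ and use two small constants $\gamma$ and $\eta\le\gamma^2$, chosen in this order. Below, $C$ and $c$ do not depend on them.

Suppose first that $\diam X\le\eta r$. Put
\[
t_1=\log\frac1{p(\gamma r)},\qquad t_2=t_1+\log\frac1\eta,\qquad\tau=\max\{W,t_2\}.
\]
Every translate of $X$ contains at most $C(\eta r)^d$ sites. Hence $e^\tau p(3r)N_A\le C\eta^{d-1}r^d$, and the terms before the integral in \eqref{eq:master} sum to at most $Cr^d$.

At most $C(\gamma r)^d$ sites are within $\gamma r$ of $X$. The sum of $q_A$ over all other sites is at most $C(\eta r)^dp(\gamma r)$, so at most $C\eta^{d-1}r^d$ of those have $q_A\ge e^{-t_2}$. Moreover $U\subset\Delta$, because $X$ contains no ball of radius $r$. Therefore
\begin{equation}\label{eq:theta}
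\theta(t)\ge|U|-|H_t^c|\ge\nu-C\gamma^2r^d\qquad\text{for }t\le t_2.
\end{equation}
On the other hand, if $\|z\|\ge\gamma r$, then by \eqref{eq:vol} at least $c\gamma r^d$ sites $v\in B_r$ have $v+z\notin B_r$. Average over the law of $\xi$ conditioned on $\|\xi\|\ge\gamma r$. After decreasing $c$, we find at least $c\gamma r^d$ sites $v\in B_r$ with $q(v)\ge c\gamma\,p(\gamma r)$. Since $K_t\subset B_{r+C}$, it follows that
\begin{equation}\label{eq:Ksmall}
|K_t|\le\nu-\tfrac12c\gamma r^d\qquad\text{for }t\ge t_1+\log\frac1{c\gamma}.
\end{equation}
Fix $\gamma$ so small that the right-hand side of \eqref{eq:theta} is positive and exceeds that of \eqref{eq:Ksmall} by $c\gamma r^d/4$. By \eqref{eq:pos} and \eqref{eq:theta}, the integrand in \eqref{eq:master} is nonnegative on all of $[t_0,\tau]$. It is at least $c\gamma r^d/4$ on an interval of length $\log(c\gamma/\eta)$. A sufficiently small $\eta$ gives \eqref{eq:over}.

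With $\eta$ now fixed, suppose that $\diam X>\eta r$, and take $\tau=W$. By \eqref{eq:vol}, $|U|\ge\nu+c\eta r^d$. For $t_0\le t\le T$ we claim that
\[
\theta(t)-|K_t|\ge1+|U|-|U_t|-|K_t|\ge c_\eta r^d
\]
for some $c_\eta>0$. If $|U_t|\le c\eta r^d/2$, this follows from $|K_t|\le\nu$. Otherwise the diameter of $U_t$ is at least a constant multiple of $\eta^{1/d}r$, and we apply Claim~\ref{cl:sum} to $U_t-K_t\subset U$. So the right-hand side of \eqref{eq:master} is at most $(C-c_\eta(T-t_0))r^d$. As $T\to\infty$, this gives \eqref{eq:over}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For each $n$, let $b$ be the tolerance \eqref{eq:b} of the reduced configuration $(x_v)$. Let $M_n(v)=x_{\pi_n(v)}$ be $b$-minimal, with ties broken by a fixed order on the permutations $\pi_n$ of the sites of $\Lambda$. Neither $b$ nor $M_n$ depends on $r$. Extend $\pi_n$ by the identity to $\Z^d$, and let $o$ be an independent uniform site of $\Lambda$.

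Fix $R,R'\ge1$. The expected number of $v$ with $\|\xi_v\|\ge R'$ for which $v+\xi_v$ or $x_v$ lies in $B(o,R)$ is at most $CR^dp(R')$. Suppose that there is no such $v$ and that $B(o,R+R')\subset\Lambda$. Then $(x_v)$ and $\Pi$ have the same points in $B(o,R)$, with the same labels, and these labels lie in $B(o,R+R')$. In particular, for fixed $R$, the two labeled configurations agree in $B(o,R)$ with probability tending to one as $n\to\infty$.

Fix a large $r$. Obstructions at $o$ with small contours depend only on the points in $B(o,Cm_0r)$. Proposition~\ref{prop:det} and Lemmas~\ref{lem:b}, \ref{lem:large} and~\ref{lem:small} therefore give
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\P(\|M_n(o)-o\|>r)\le2h(r)^2+\big(1+e^{-2r^{d-1}}\big)h(r)\le\big(1+e^{-r^{d-1}}\big)h(r),
\end{equation}
where the last step uses Lemma~\ref{lem:hole}(iii). Thus $M_n(o)-o$ is tight. By the previous paragraph, $\pi_n(o)-o$ is tight as well, and $M_n(o)=\pi_n(o)+\xi_{\pi_n(o)}$ with probability tending to one.

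A fixed shift changes the law of $o$ by a vanishing amount in total variation. Hence the fields
\[
\big(\xi_{o+v},\ \pi_n(o+v)-o-v\big)_{v\in\Z^d}
\]
are tight, and a subsequence converges in law to a stationary field $(\xi_v,\pi(v)-v)_{v\in\Z^d}$. In the limit the $\xi_v$ are i.i.d.\ copies of $\xi$, and $\pi:\Z^d\to\Z^d$ is injective. It is almost surely onto, because by stationarity
\[
\P\big(0\in\pi(\Z^d)\big)=\sum_v\P(\pi(v)=0)=\sum_v\P(\pi(0)=-v)=1.
\]
So $M(v)=\pi(v)+\xi_{\pi(v)}$ is a perfect invariant matching. Along the subsequence, $M_n(o)-o$ converges in law to $M(0)$. The complement of $B_r$ is open, so \eqref{eq:limsup} gives the upper bound in the theorem. The lower bound holds for every matching. \qed

\section{Lower bounds in $d=1$ and $d=2$}

We now turn to Theorem~\ref{thm:low}. In both parts, distant partners are forced by fluctuations on scales much larger than $r$.

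\begin{proof}[Proof of Theorem~\ref{thm:low} (1)]
Suppose that $\E\|M(0)\|^5<\infty$. Send a unit of flow from each site $v$ to $[M(v)]$, first horizontally and then vertically. Let $J_i(u)$ be the net flow from $u$ to $u+e_i$. The path of $v$ can visit the origin only if $\|M(v)-v\|\ge c\|v\|-C$. By the inequalities of Minkowski and Markov,
\[
\big(\E J_i(0)^2\big)^{1/2}\le C\sum_{v\in\Z^2}(1+\|v\|)^{-5/2}<\infty.
\]
So the stationary fields $J_1,J_2$ have finite spectral measures $\mu_1,\mu_2$ on $[-\pi,\pi]^2$.

Let $N(u)$ be the number of points of $\Pi$ in the cell of $u$. Since $M$ is perfect,
\[
1-N(u)=\sum_{i=1}^2\big(J_i(u)-J_i(u-e_i)\big).
\]
Hence the spectral measure of $N$ is at most $C\|\theta\|^2(\mu_1+\mu_2)(d\theta)$. On the other hand, let $\xi'$ be an independent copy of $\xi$, and put $\zeta=[\xi]-[\xi']$. Independence of the perturbations gives $\operatorname{Cov}(N(0),N(u))=\1_{\{u=0\}}-\P(\zeta=u)$. So $N$ has spectral density proportional to $1-\E\cos\langle\theta,\zeta\rangle$, and
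\[
\E\int_{[-\pi,\pi]^2}\frac{1-\cos\langle\theta,\zeta\rangle}{\|\theta\|^2}\,d\theta<\infty .
\]
The inner integral is at least $c\log^+\|\zeta\|-C$. Thus $\E\log^+\|\zeta\|<\infty$. Conditioning on $\xi'$ yields $\E\log(3+\|\xi\|)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low} (2)]
Here $-\log h(r)\sim r^3/3$. Fix $a>\frac16$, let $r$ be a large integer and put $n=\lceil e^{ar^3}\rceil$. For $x\in\Z+\frac12$ define
\[
F(x)=\#\{v:v<x\le v+\xi_v\}-\#\{v:v+\xi_v<x<v\},
\]
so that $\Pi([x,y))=y-x+F(x)-F(y)$. Let $\tilde F(x)$ be the same count restricted to $|v-x|\le r^2$. With probability at least $1-Cne^{-cr^4}$, we have $F=\tilde F$ throughout $[-n,n]$. Moreover,
\[
\P(\tilde F(x)<-r)=\P(\tilde F(x)>r)\ge\prod_{j=0}^r\P(\xi>j+\tfrac12)\prod_{j\ge0}\P(\xi>-j-\tfrac12)=e^{-(1/6+o(1))r^3}.
\]
Values of $\tilde F$ at points spaced $3r^2$ apart are independent. So with probability tending to one, there are $x\in[-n,-r]$ and $y\in[r,n]$ with $F(x)<-r$ and $F(y)>r$. Then $[x,y)$ contains fewer points than $(x+r,y-r)$ contains sites. One of these sites must be matched at distance greater than $r$. By invariance,
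\[
(2n+1)\,\P(|M(0)|>r)\ge1-o(1).
\]
As $a>\frac16$ was arbitrary, $\P(|M(0)|>r)\ge e^{-(1/6+o(1))r^3}=h(r)^{1/2+o(1)}$. Monotonicity extends this to non-integer $r$.
\end{proof}

\section{Open problems}

\subsection{Factor matching}
Our construction uses a dyadic grid and a subsequential limit. Can the asymptotics $(1+o(1))h(r)$ be achieved, for all laws in Theorem~\ref{thm:main}, by a deterministic equivariant function of $\Pi$?

\subsection{The exact condition in $d=2$}
Theorems~\ref{thm:main} and~\ref{thm:low} leave undecided the planar laws that have a logarithmic moment but violate \eqref{eq:log}. For which of them does the conclusion of Theorem~\ref{thm:main} hold? Only Lemma~\ref{lem:b} would need to be replaced in our proof.

\end{document}
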